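\documentclass[aip,cha,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}
\title{Phase volume contraction and synchronization of non-identical overactive particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have indicated that the phase volume shrinks when non-identical constant-speed active particles interact. We prove this for two particles bound by an attractive central force, in any dimension and for almost all initial conditions, provided one particle has the larger momentum and is not the slower one. This includes arbitrarily small differences of mass or of speed, and the rate obeys an explicit bound. For equal speeds the pair synchronizes, with the heavier particle in front. Any number of particles with equal speeds and distinct masses have attracting single-file states. For equal momenta, in contrast, the rate vanishes on an open set.
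\end{abstract}

\maketitle

\begin{quotation}
Forces can turn an overactive particle but cannot change its speed. The equations of motion are reversible and contain neither friction nor an alignment rule, and identical particles form a conservative system. We show analytically that the slightest difference between two bound particles can produce dissipation on almost every trajectory. The effect is visible in the motion: two particles that differ only in mass end up travelling one behind the other, and larger groups can do the same.
\end{quotation}

\section{Introduction}

A self-propelled particle with perfect speed control is called overactive. In a static potential its dynamics is Hamiltonian~\cite{AP,P}. Pikovsky~\cite{P} showed that interacting particles conserve the phase volume on average if the product $MV^2$ of mass and squared speed is the same for all of them. For repelling particles in a harmonic trap with a spread $\delta$ of masses or speeds, he found numerically that the volume shrinks at a rate $\sim\delta^2$. He also observed contraction in a time-dependent potential, and asked whether the loss of conservativity can lead to synchronization. To our knowledge, contraction has not been proved for interacting overactive particles.

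The equations of one overactive particle are those of the Gaussian isokinetic thermostat, whose Hamiltonian form is due to Dettmann and Morriss~\cite{DM}. With several thermostats, the contraction is a sum of heat fluxes divided by temperatures~\cite{G}. General arguments show only that its mean is non-negative~\cite{R}. Strict contraction is known for a single particle driven by a field without a global potential, for example in the Lorentz gas~\cite{CELS}, for Anosov thermostats on surfaces~\cite{DP}, and for a constant field on a flat torus~\cite{W03}. Flocking caused by potential forces has been studied for identical particles with a finite speed relaxation rate~\cite{CHM,Po} and for active Brownian particles~\cite{CL}. In those models the equations are dissipative from the outset.

This paper treats the overactive equations exactly, with no assumption of chaos or weak coupling. Section~\ref{sec:model} introduces the model. Section~\ref{sec:two} contains the main result, the contraction of the phase volume for almost all motions of a bound pair. In Section~\ref{sec:sync} we answer the question about synchronization affirmatively, for two and for many particles, and we discuss repulsive forces. Time-dependent potentials are treated in Section~\ref{sec:time}, and open cases are listed in Section~\ref{sec:concl}.

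\section{The model and its phase volume}
\label{sec:model}

We consider $N$ particles in $d\ge2$ dimensions, with masses $M_i$, speeds $V_i$, and unit direction vectors $\vec n_i$:
\begin{equation}
\begin{gathered}
\dot{\vec r}_i=V_i\vec n_i,\qquad
\dot{\vec n}_i=\lambda_i\bigl[\vec f_i-(\vec f_i\cdot\vec n_i)\vec n_i\bigr],\\
\lambda_i=(M_iV_i)^{-1}.
\end{gathered}
\label{eq:model}
\end{equation}
For $d=2$ these are the equations of Ref.~\onlinecite{P}. Unless stated otherwise, the forces come from a pair potential $U(R)$:
\[
\vec f_i=-\sum_j\kappa(|\vec r_i-\vec r_j|)(\vec r_i-\vec r_j),\qquad
\kappa(R)=\frac{U'(R)}{R}.
\]
We assume that $U$ is a $C^3$ function of $R^2$. Solutions exist for all times because the speeds are fixed.

We call $U$ \emph{binding} if $\kappa(R)>0$ for all $R\ge0$ and $\liminf_{R\to\infty}U'(R)>0$, and we then set $U(0)=0$. Examples are $kR^2/2$ and $\sqrt{1+R^2}-1$.

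On the unit sphere, the field $\vec f-(\vec f\cdot\vec n)\vec n$ has divergence $-(d-1)\vec f\cdot\vec n$. The divergence rate of \eqref{eq:model} is therefore
\begin{equation}
\alpha=-(d-1)\sum_i\lambda_i\,\vec f_i\cdot\vec n_i .
\label{eq:alpha}
\end{equation}
A volume element is multiplied by $J(t)=\exp\int_0^t\alpha\,dt'$, and the average rate is $\langle\alpha\rangle_t=t^{-1}\ln J(t)$. Passing to relative coordinates does not change $\alpha$.

\section{Contraction of the phase volume for two particles}
\label{sec:two}

\subsection{Three observables with linear equations}

For $N=2$ the phase point is $z=(\vec r,\vec n_1,\vec n_2)$, where $\vec r=\vec r_1-\vec r_2$. We write
\begin{gather*}
R=|\vec r|,\qquad \rho_i=\vec r\cdot\vec n_i,\qquad c=\vec n_1\cdot\vec n_2,\\
\gamma=\frac{\alpha}{d-1}=\kappa(\lambda_1\rho_1-\lambda_2\rho_2).
\end{gather*}
Equations \eqref{eq:model} give
\begin{equation}
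\begin{aligned}
R\dot R&=V_1\rho_1-V_2\rho_2,\\
\dot\rho_1&=V_1-V_2c-\lambda_1\kappa(R^2-\rho_1^2),\\
\dot\rho_2&=V_1c-V_2+\lambda_2\kappa(R^2-\rho_2^2),\\
\dot c&=\gamma c+\kappa(\lambda_2\rho_1-\lambda_1\rho_2).
\end{aligned}
\label{eq:red}
\end{equation}
Let us introduce the observables
\[
A=1+c,\quad B=R^2(1-c)+2\rho_1\rho_2,\quad Q=\rho_1+\rho_2,
\]
the mismatches $\Delta_V=V_1-V_2$ and $\Delta_\lambda=\lambda_2-\lambda_1$, and the coefficients
\[
b=\tfrac12\Delta_\lambda\kappa(R),\qquad a=\Delta_V+bR^2 .
\]
They satisfy the identities
\begin{gather*}
\kappa(\lambda_2\rho_1-\lambda_1\rho_2)=\gamma+2bQ,\\
\kappa(\lambda_1\rho_1^2-\lambda_2\rho_2^2)=\gamma Q+2b\rho_1\rho_2,\\
R^2A+B=2R^2+2\rho_1\rho_2 .
\end{gather*}
With their help, substitution of \eqref{eq:red} yields
\begin{equation}
\begin{aligned}
\dot A&=\gamma A+2bQ,\\
\dot B&=\gamma B+2aQ,\\
\dot Q&=\gamma Q+aA+bB .
\end{aligned}
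\label{eq:lin}
\end{equation}
The divergence thus enters as a common growth rate of all three observables. The remaining terms are those obeyed by $y_1^2$, $y_2^2$, $y_1y_2$ when $\dot y_1=by_2$ and $\dot y_2=ay_1$. Behind this linearity is the fact, familiar from oscillator ensembles~\cite{MMS}, that the equation for $\vec n_i$ generates M\"obius transformations.

We also need the inequalities
\begin{equation}
A\ge0,\qquad 0\le B\le2R^2,\qquad Q^2\le AB.
\label{eq:ineq}
\end{equation}
The second holds because $B=R^2+\vec n_1\cdot(2\rho_2\vec r-R^2\vec n_2)$, and the vector in parentheses has length $R^2$. The third holds because $AB-Q^2$ is the Gram determinant of $\vec r,\vec n_1,\vec n_2$.

Finally, $\dot U=\kappa(V_1\rho_1-V_2\rho_2)$ gives
\begin{equation}
\begin{gathered}
\gamma=\beta\dot U-h\kappa Q,\\
\beta=\frac{\lambda_1+\lambda_2}{V_1+V_2},\qquad
h=\frac{\lambda_2V_1-\lambda_1V_2}{V_1+V_2}.
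\end{gathered}
\label{eq:gibbs}
\end{equation}
The constant $h$ vanishes exactly in the conservative case $M_1V_1^2=M_2V_2^2$ of Ref.~\onlinecite{P}.

\subsection{Contraction for almost all initial conditions}

\begin{result}
\label{res:main}
Let $U$ be binding, and let
\begin{equation}
V_1\ge V_2,\qquad M_1V_1>M_2V_2 .
\label{eq:sector}
\end{equation}
Then, for every initial condition outside a closed set of zero volume,
\[
\limsup_{t\to\infty}\langle\alpha\rangle_t
\le-(d-1)\liminf_{t\to\infty}\frac1t\int_0^t\Gamma(R)\,dt'<0,
\]
where
\[
\Gamma(R)=\sqrt{2\Delta_V\Delta_\lambda\,\kappa(R)+\Delta_\lambda^2\,U'(R)^2}\,.
\]
If $V_1>V_2$, the contraction rate is at least $(d-1)\inf_R\Gamma>0$, whatever the initial condition outside that set.
\end{result}

After relabelling the particles, condition \eqref{eq:sector} covers both kinds of mismatch simulated in Ref.~\onlinecite{P}: different masses at equal speeds, and different speeds at equal masses. It implies $a\ge0$, $b>0$, and $h>0$. The proof has three steps. The first and third use an invariant cone, in the manner of Wojtkowski~\cite{W85}.

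\emph{The region $Q>0$ is never left.} By \eqref{eq:lin} and \eqref{eq:ineq}, $\dot Q\ge\gamma Q$. Hence $Q\exp(-\int\gamma\,dt)$ does not decrease.

\emph{Almost every trajectory enters this region.} Let $\Phi_t$ be the flow. Let $E$ be the set of points with $Q\le0$ at all times $t\ge0$. It is closed, and $\Phi_1E\subset E$. The measure $dm=e^{-(d-1)\beta U}dz$ is finite, since $U$ grows at least linearly. By \eqref{eq:gibbs},
\[
m(E)\ge m(\Phi_1E)=\int_E\exp\Bigl[-(d-1)h\int_0^1\kappa Q\,dt\Bigr]dm .
\]
The integrand is at least $1$ on $E$, and exceeds $1$ wherever $Q<0$ initially. So $E\cap\{Q<0\}$ has zero measure. The set $\{Q=0\}$ has zero measure too, and therefore so does $E$.

\emph{In this region the volume contracts.} Let $Q(t_0)>0$. For $t\ge t_0$, \eqref{eq:ineq} gives
\[
aA+bB\ge2\sqrt{abAB}\ge2\sqrt{ab}\,Q=\Gamma Q .
\]
The last equation of \eqref{eq:lin} then yields $\gamma\le\dot Q/Q-\Gamma$, that is,
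\begin{equation}
\frac{J(t)}{J(t_0)}\le
\left[\frac{Q(t)}{Q(t_0)}\exp\Bigl(-\int_{t_0}^t\Gamma\,dt'\Bigr)\right]^{d-1}.
\label{eq:bound}
\end{equation}
Here $Q\le2R$ grows at most linearly in time, which proves the first inequality of Result~\ref{res:main}.

If $\Delta_V>0$, then $\inf\Gamma>0$, because $\kappa$ has a positive lower bound on bounded intervals and $U'$ has one at large $R$. If $\Delta_V=0$, we show in Section~\ref{sec:pair} that $R(t)$ stays in a compact subinterval of $(0,\infty)$ for $t\ge t_0$. On that interval $\Gamma$ has a positive minimum. This completes the proof.

For example, two particles of equal mass $M$ in the plane, joined by a spring $U=kR^2/2$, satisfy almost everywhere
\begin{equation}
\limsup_{t\to\infty}\langle\alpha\rangle_t\le-|V_1-V_2|\sqrt{\frac{2k}{MV_1V_2}}\,.
\label{eq:spring}
\end{equation}
The bound is of first order in the mismatch. For bounded forces this order is exact. Indeed, if $U'\le F$, then \eqref{eq:gibbs} and $U\ge0$ give $-\langle\alpha\rangle_t\le2(d-1)hF+O(1/t)$. For equal masses $h=\Delta_\lambda=\Delta_V/(MV_1V_2)$, so the rate lies between two positive multiples of $\Delta_V$. The quadratic law observed in Ref.~\onlinecite{P} is therefore not universal.

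Result~\ref{res:main} also excludes any invariant probability density $w(z)$, however irregular. Invariance means $w(\Phi_tz)J(t)=w(z)$. Since $J\to0$, we would have $w(\Phi_tz)\to\infty$ along integer times for almost every $z$ with $w(z)>0$. This contradicts Poincar\'e recurrence.

\subsection{Case of equal momenta}

The strict inequality in \eqref{eq:sector} cannot be dropped. In particular, $M_1V_1^2\ne M_2V_2^2$ does not by itself imply a negative rate.

\begin{result}
Let $U$ be binding, $V_1>V_2$, and $M_1V_1=M_2V_2$. On a nonempty open set of initial conditions, $R$ stays bounded, $\vec n_1+\vec n_2\to0$, and $J(t)t^{2(d-1)}$ stays between positive constants for $t\ge1$. Hence $\langle\alpha\rangle_t\to0$.
\end{result}

Now $\lambda_1=\lambda_2=\lambda$, $b=0$, and $a=\Delta_V$ is constant. For $A>0$ we put $X=Q/A$ and $Y=B/A\ge X^2$. Equations \eqref{eq:lin} give
\[
J(t)=[A(t)/A(0)]^{d-1},\qquad \dot X=a,\qquad \dot Y=2aX .
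\]
Thus $Y\sim a^2t^2$. Since $A=B/Y$ and $|\vec n_1+\vec n_2|^2=2A$, it suffices to bound $R$ from above and $B$ from below.

Let $W=V_1+V_2$ and $S=\rho_1-\rho_2$. From \eqref{eq:lin}, \eqref{eq:gibbs}, and \eqref{eq:red},
\begin{gather*}
\frac{d}{dt}\ln\bigl(Be^{-\beta U}\bigr)=\frac{a}{W}\frac XY\,(2W-\lambda\kappa B),\\
2W-\lambda\kappa B=\dot S+WA+\lambda\kappa(R^2A-Q^2).
\end{gather*}
Fix $\eta=e^{-\beta U(1)}$, and choose $R_1$ so that $2R^2e^{-\beta U}<\eta/2$ for $R\ge R_1$. Consider initial conditions with $Be^{-\beta U}>\eta$ and $X>X_0>0$. They form an open set on which $R<R_1$. This set is nonempty for every $X_0$: take $R=1$ and $\vec n_{1,2}=\epsilon\vec r\pm\sqrt{1-\epsilon^2}\,\vec e$ with a unit vector $\vec e\perp\vec r$, which gives $B=2$ and $X=1/\epsilon$.

As long as $R\le R_1$, inequalities \eqref{eq:ineq} show that $A$ and $Q^2$ are $O(X^{-2})$. Moreover,
\[
|S|\le2R_1,\qquad \frac XY\le\frac1X,\qquad
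\Bigl|\frac{d}{dt}\frac XY\Bigr|\le\frac a{X^2}.
\]
We integrate the term with $\dot S$ by parts and use $dX=a\,dt$. The total change of $\ln(Be^{-\beta U})$ is then $O(1/X_0)$, uniformly in time. For large $X_0$ it is less than $\ln2$, so $Be^{-\beta U}$ stays above $\eta/2$. Because $B\le2R^2$, the distance never reaches $R_1$. Also $B>\eta/2$ at all times, as required.

\section{Synchronization of particles with equal speeds}
\label{sec:sync}

In this section all speeds are equal to $V$.

\subsection{Two particles}
\label{sec:pair}

\begin{result}
\label{res:sync}
Let $U$ be binding and $M_1>M_2$. For every initial condition outside a closed set of zero volume, $R(t)$ eventually stays in a compact subinterval of $(0,\infty)$, and
\[
\vec n_1-\vec r/R\to0,\qquad \vec n_2-\vec r/R\to0 .
\]
Thus the velocities synchronize, with the heavier particle in front. If $RU'(R)$ is not constant on any interval, then $R\to R_\infty>0$ and
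\begin{equation}
\alpha(t)\to-\frac{d-1}{V}\Bigl(\frac1{M_2}-\frac1{M_1}\Bigr)U'(R_\infty).
\label{eq:rate}
\end{equation}
\end{result}

For equal speeds $a=bR^2$ and $h\kappa=b$. We define $\Lambda=Qe^{-\beta U}$. Equations \eqref{eq:lin} and \eqref{eq:gibbs} give
\begin{equation}
\dot\Lambda=b\,e^{-\beta U}\,(2R^2-\rho_1^2-\rho_2^2)\ge0 .
\label{eq:lyap}
\end{equation}
For equal masses $\Lambda$ is an integral of motion. Any difference of masses turns it into a Lyapunov function.

Outside the null set $E$ of Section~\ref{sec:two}, there is a time $t_0$ with $\Lambda(t_0)>0$. For all later times,
\begin{equation}
2Re^{-\beta U(R)}\ge\Lambda(t)\ge\Lambda(t_0)>0 .
\label{eq:conf}
\end{equation}
The left side vanishes as $R\to0$ and as $R\to\infty$. This gives the confinement of $R$ used in Result~\ref{res:main}.

The trajectory now lies in a compact set. Hence $\Lambda$ converges and $\dot\Lambda$ is uniformly continuous, so $\dot\Lambda\to0$. By \eqref{eq:lyap}, $\rho_i^2/R^2\to1$ for both particles. Since $\rho_1+\rho_2$ stays above a positive constant, both ratios $\rho_i/R$ tend to $+1$. This is the stated alignment.

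It follows that $2Re^{-\beta U}$ converges. The limit points of $R(t)$ form an interval on which this function is constant. If the interval is not a point, then $\beta RU'=1$ on it, which the last hypothesis excludes. So $R$ converges, and \eqref{eq:rate} follows from the definition of $\gamma$.

The limit \eqref{eq:rate} equals $-(d-1)\Gamma(R_\infty)$, so the bound of Result~\ref{res:main} is attained. If $Q(0)>0$, then \eqref{eq:conf} confines $R_\infty$ uniformly as $M_1\to M_2$. The rate is then again of first order in the mismatch.

\subsection{Many particles}

Put all particles on a line with direction $\vec n$, at positions $x_i\vec n$, and let $\vec n_i=\vec n$. All forces are parallel to $\vec n$, so this \emph{file} moves rigidly for any choice of the $x_i$. The longitudinal forces $f_i=\vec f_i\cdot\vec n$ need not vanish, because the speed control absorbs them. In relative coordinates, the files form a manifold of equilibria of dimension $N+d-2$.

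\begin{result}
\label{res:many}
Let $N\ge2$, let the masses be pairwise distinct, and let $U''(0)>0$. There is a nonempty open set of initial conditions from which the particles converge exponentially to a file, and $\alpha(t)$ tends to a negative constant.
\end{result}

We linearize about a file. Longitudinal displacements are constant and decouple from transverse ones. Each of the $d-1$ transverse components obeys
\begin{equation}
M_i\ddot y_i+\frac{f_i}{V}\dot y_i+(Ly)_i=0,
\label{eq:trans}
\end{equation}
where $(Ly)_i=\sum_j\kappa(|x_i-x_j|)(y_i-y_j)$ and $f=-Lx$. The solutions $y_i=1$ and $y_i=x_i+Vt$, a shift and a rotation of the file, give a double zero eigenvalue. The friction coefficients $f_i/V$ sum to zero, so some of them are negative. We must nevertheless arrange that all other $2N-2$ eigenvalues have negative real parts.

Let $K=N\kappa(0)>0$. Consider a short file $x_i=-\epsilon g_i/K$, where $\sum_ig_i=0$ and $\epsilon>0$ is small. Then
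\[
f_i=\epsilon g_i+O(\epsilon^3),\qquad L=L_0+O(\epsilon^2),
\]
with $(L_0y)_i=K(y_i-N^{-1}\sum_jy_j)$.

Put $m_i=1/M_i$ and $p(s)=\prod_i(s-m_i)$. The roots $s_1,\dots,s_{N-1}$ of $p'$ strictly interlace the $m_i$, so they are distinct and positive. For each of them define
\[
\phi_i=\frac{m_i}{m_i-s_\nu}.
\]
The equation $p'(s_\nu)=0$ gives $\sum_i\phi_i=N$, and hence $(L_0\phi)_i=Ks_\nu M_i\phi_i$. At $\epsilon=0$, the nonzero eigenvalues of \eqref{eq:trans} are therefore $\pm\mathrm i\sqrt{Ks_\nu}$, and they are simple. The matrices in \eqref{eq:trans} are symmetric, so first-order perturbation theory gives the real parts
\begin{equation}
-\frac{\epsilon}{2V}\,\frac{\sum_ig_i\phi_i^2}{\sum_iM_i\phi_i^2}+O(\epsilon^2).
\label{eq:shift}
\end{equation}

We now choose
\[
g_i=M_i^2\Bigl(1-\frac{\tau}{p'(m_i)}\Bigr),\qquad
\tau=\frac{p(0)^2}{p'(0)}\sum_iM_i^2 .
\]
Differentiating the partial fraction expansion of $1/p$ gives
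\[
\frac{p'(s)}{p(s)^2}=\sum_i\frac1{p'(m_i)(s-m_i)^2}.
\]
At $s=0$ this identity shows that $\sum_ig_i=0$. At $s=s_\nu$ it shows that
\[
\sum_ig_i\phi_i^2=\sum_i(m_i-s_\nu)^{-2}>0 .
\]
So all real parts \eqref{eq:shift} are negative for small $\epsilon$.

After the $d$ translations are removed, the zero eigenvalue of the full linearization has algebraic multiplicity $N+2(d-1)-d=N+d-2$. This is the dimension of the manifold of files. Hence zero is semisimple, and its eigenspace is the tangent space of that manifold. All nearby equilibria are files: they have a common direction, and their transverse forces vanish only for collinear positions, since $\kappa>0$ at short distances.

We use the generalized principle of linearized stability~\cite{PSZ}. It concerns an equilibrium of a $C^1$ vector field near which the equilibria form a $C^1$ manifold tangent to the kernel of the linearization. If zero is semisimple and all other eigenvalues have negative real parts, the equilibrium is stable, and every solution starting close to it converges exponentially to an equilibrium. This gives the convergence. At our file, $\alpha$ is the sum of the eigenvalues and is negative. By continuity it is negative at the nearby limiting files, which proves Result~\ref{res:many}.

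\subsection{Repulsive forces}

Repulsion needs confinement to act for a long time. We give two statements, for two ways of confining the particles.

\emph{A pair on a sphere.} Let two particles with $M_1>M_2$ move on the unit sphere $S^d$, with $\dot{\vec n}_i$ in \eqref{eq:model} replaced by the covariant derivative. Let $R$ be the geodesic distance, and let $U$ be a smooth function of $\cos R$ with $U'(R)<0$ for $0<R<\pi$. Then almost every trajectory approaches single-file motion with the \emph{lighter} particle in front, and $\limsup\langle\alpha\rangle_t<0$.

To see this, put $\kappa=U'/\sin R$, $\rho_1=-\vec r_2\cdot\vec n_1$, and $\rho_2=\vec r_1\cdot\vec n_2$. Then
\begin{align*}
\dot\rho_1&=V(\cos R-c)-\lambda_1\kappa(\sin^2R-\rho_1^2),\\
\dot\rho_2&=V(c-\cos R)+\lambda_2\kappa(\sin^2R-\rho_2^2),
\end{align*}
while $\gamma$ and $\dot U$ keep their previous form. Hence \eqref{eq:gibbs} holds, and so does the equality in \eqref{eq:lyap} with $R^2$ replaced by $\sin^2R$. Now $b<0$. The measure argument of Section~\ref{sec:two} and the argument of Section~\ref{sec:pair} apply to $-Q$ and $-\Lambda$. They show that $R$ stays away from $0$ and $\pi$ and that $\rho_i/\sin R\to-1$. Therefore $\alpha-(d-1)\Delta_\lambda U'(R)\to0$, which gives the claim.

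\emph{Many particles in a trap.} Add any harmonic potential $u(\vec r)$, and let $U$ be bounded and nonconstant. This includes the mass-mismatch simulations of Ref.~\onlinecite{P}. Define
\[
w_0=\exp\Bigl[-(d-1)\sum_i\frac{u(\vec r_i)}{M_iV^2}\Bigr].
\]
An invariant density $w$ with $w/w_0$ between two positive constants exists if and only if all masses are equal.

For equal masses, \eqref{eq:alpha} shows that $w=w_0\exp[-(d-1)\sum_{i<j}U(|\vec r_i-\vec r_j|)/(MV^2)]$ is such a density. Conversely, if $w$ exists, then $D(t)=J(t)w_0(\Phi_tz)/w_0(z)$ lies between fixed positive constants for almost all $z$, and by continuity for all $z$. Take a file on a principal axis of the trap, with particle $i$ a distance $R$ ahead of all the others, which coincide. It moves rigidly, and \eqref{eq:alpha} gives
\[
\ln D(t)=(d-1)\,U'(R)\Bigl(N\lambda_i-\sum_j\lambda_j\Bigr)t .
\]
Boundedness for all $i$ and $R$ forces all $\lambda_i$ to be equal.

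\section{Time-dependent potentials}
\label{sec:time}

The proof of Result~\ref{res:sync} remains valid for $\lambda_1=0$. Particle 1 then moves uniformly, and particle 2 feels the potential $U(|\vec r_2-V\vec n_1t|)$ of a moving trap. The exceptional set $E$ is invariant under rotations, so it has zero volume for each fixed $\vec n_1$. Thus, for almost all initial conditions, a particle falls into line behind a binding trap that moves at the particle's own speed, and the phase volume contracts exponentially.

Periodic forcing gives contraction on an open set of parameters. Let $d=2$, and let the center of a harmonic trap of stiffness $k>0$ move on a circle of radius $\ell$ with frequency $\Omega>0$. Use polar coordinates $(r,\vartheta)$, and write $\vec n=\vec e_r\sin\psi+\vec e_\vartheta\cos\psi$ and $\varphi=\Omega t-\vartheta$. Then
\begin{gather*}
\dot r=V\sin\psi,\qquad \dot\varphi=\Omega-\frac Vr\cos\psi,\\
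\dot\psi=\frac Vr\cos\psi-\frac{k}{MV}\bigl[r\cos\psi-\ell\cos(\varphi+\psi)\bigr].
\end{gather*}
If $|V/\Omega-MV\Omega/k|<\ell$, there is a locked state with
\[
\psi=0,\quad r=\frac V\Omega,\quad
\ell\cos\varphi=\frac V\Omega-\frac{MV\Omega}k,\quad \sin\varphi>0 .
\]
With $q=k\ell\sin\varphi/(MV)>0$, its eigenvalues $\mu$ satisfy
\[
\mu^3+q\mu^2+(\Omega^2+k/M)\mu+q\Omega^2=0 .
\]
The Routh--Hurwitz condition $q(\Omega^2+k/M)>q\Omega^2$ always holds. So this state is asymptotically stable, and $\alpha\to-q$ throughout its basin.

\section{Conclusion}
\label{sec:concl}

We have proved that a bound pair of overactive particles satisfying \eqref{eq:sector} contracts the phase volume exponentially on almost every trajectory. The potential, the dimension, and the size of the mismatch are otherwise arbitrary. The proof rests on the linear system \eqref{eq:lin}, which also gives an explicit bound on the rate and explains the exceptional case of equal momenta. For equal speeds, the dissipation produces synchronization without any aligning force. It does so from almost all initial conditions for two particles, and from an open set for any number of particles with distinct masses.

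Several cases remain open. For repelling particles in a harmonic trap we have only the criterion of Section~\ref{sec:sync} for an invariant density. We have not proved contraction on typical trajectories there, nor derived the quadratic law found numerically in Ref.~\onlinecite{P}. For $N>2$ we do not know the size of the basin of the files. Finally, if the faster of two bound particles has the smaller momentum, the coefficients in \eqref{eq:lin} can have opposite signs and the cone argument fails. That parameter region contains the conservative case $M_1V_1^2=M_2V_2^2$, and it may contain a mixture of conservative and dissipative motions.

\section*{Data availability}
All results are analytical, and no data were generated.

\end{document}
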